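\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Claim}[Theorem]{Claim}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newcommand\al{\alpha}
\newcommand\de{\delta}
\newcommand\De{\Delta}
\newcommand\la{\lambda}
\newcommand\om{\omega}
\newcommand\si{\sigma}
\newcommand\Si{\Sigma}
\newcommand\ze{\zeta}
\newcommand\bfC{\mathbf C}
\newcommand\bfP{\mathbf P}
\newcommand\bfZ{\mathbf Z}
\newcommand\cO{\mathcal O}
\newcommand\cF{\mathcal F}
\newcommand\cR{\mathcal R}
\newcommand\cT{\mathcal T}
\newcommand\res{\operatorname{res}}

\begin{document}
\title[Alexander polynomial of curves of any degree]
{Alexander polynomial of curves of any degree with simple singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

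\begin{abstract}
We prove that the Alexander polynomial of an irreducible plane curve of
degree $d\ge3$ with simple singularities has degree at most $\frac32(d-2)$.
The bound is attained exactly in the degrees $d=2n$ with $n$ odd. An
extremal curve has $3n$ points of type $A_{n-1}$ and Alexander polynomial
$((t^n+1)/(t+1))^3$. For $d=6$ this is Oka's theorem on simple sextics.
\end{abstract}
\maketitle

\section{Introduction}
Let $C\subset\bfP^2$ be an irreducible complex curve of degree $d$ and let
$\De(t)$ be its Alexander polynomial. Oka \cite{Oka} showed that
$\De(t)=(t^2-t+1)^j$ with $j\le3$ when $C$ is a sextic which has simple
singularities or is of torus type, and that $j=3$ requires nine cusps.
All irreducible sextics are treated by Degtyarev \cite{Deg1,Deg2}.

In higher degree, Libgober's divisibility theorem \cite{Lib} gives the
quadratic bound $\deg\De\le(d-1)(d-2)$. Linear bounds are known for curves
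with only nodes and ordinary cusps, where $t^2-t+1$ is the only possible
factor. Cogolludo-Agust\'in and Libgober \cite{CL} obtained $\frac53d-2$,
and Kloosterman \cite{Kl} lowered the slope to about $0.89$. The paper
\cite{CL} also contains a curve of degree $12$ with
$\De(t)=(t^2-t+1)^4$, so the bound $3$ on the exponent does not survive.
With arbitrary simple singularities the number of different cyclotomic
factors is unbounded as well.

The aim of this paper is to find the form of Oka's theorem which holds in
every degree. We will prove that
\[
 \deg\De(t)\le\tfrac32(d-2)
\]
for every irreducible curve of degree $d\ge3$ with simple singularities.
Equality implies that $d=2n$ with $n$ odd, and that the singular locus
$\Si(C)$ and the Alexander polynomial are
\[
 \Si(C)=[3n\,A_{n-1}],\qquad \De(t)=\Bigl(\frac{t^n+1}{t+1}\Bigr)^3 .
\]
Curves of Hirano \cite{Hir} attain the bound for every odd $n\ge3$.
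If $C$ also has non-simple singularities, the same assertions hold for the
part of $\De(t)$ which is prime to their local Alexander polynomials.
The precise statement is Theorem \ref{main}.

The proof has two main ingredients. Proposition \ref{moment} says how many
singularities are needed to produce a root of given multiplicity.
Lemma \ref{parity} is a parity obstruction which excludes a positive
proportion of all $d$-th roots of unity. A double counting combines them
with the bound for the total Milnor number.

We expect the inequality to hold for the whole of $\De(t)$ with no
assumption on the singularities. We can prove this only when $d$ is a
product of two primes (Theorem \ref{twoprimes}). Reducible curves are not
treated here.

\section{Alexander polynomial and holomorphic forms}
Throughout, $C=\{F=0\}$ is irreducible of degree $d$. Let $X\to\bfP^2$ be
a $\bfZ_d$-equivariant smooth projective model of the cyclic covering
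$w^d=F$. We use the following known facts.
\begin{enumerate}
\item[(F1)] $\De(t)$ is the characteristic polynomial of the covering
transformation on $H^1(X,\bfC)$ (\cite{Lib}). So its roots are $d$-th roots
of unity, and the multiplicity $q(\ze)$ of a root $\ze$ depends only on the
order of $\ze$.
\item[(F2)] Neither $1$ nor a root of unity of prime power order is a root
of $\De(t)$ (Zariski; see \cite[Proposition 2.1]{AD} and its proof).
\item[(F3)] For even $d$, the sum of the Milnor numbers of the simple
singular points of $C$ is at most
\[
 B:=\tfrac34d(d-2)+1 .
\]
This is a case of Varchenko's bound \cite{Var}: the spectrum of a simple
singularity lies in $(\frac12,\frac32)$, and $x^d+y^d$ has $B$ spectral
numbers in this interval.
\end{enumerate}

For $\al=k/d$ with $0<k<d$, we write $F^\al$ for $w^k$. Let $V_\al$ be the
eigenspace of holomorphic $1$-forms on $X$ of the shape $\om=F^{-\al}\xi$,
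where $\xi$ is a rational section of $\Omega^1_{\bfP^2}(k)$. The Hodge
decomposition gives
\[
 q(e^{2\pi i\al})=\dim V_\al+\dim V_{1-\al}.
\]
Holomorphy of $\om$ outside $\Si(C)$ implies that $\xi$ is regular and that
$F$ divides $\xi\wedge dF$, where $\xi$ is viewed as a form on $\bfC^3$.
For two forms $\xi,\xi'$ with this property, of degrees $k,k'$, we have
\begin{equation}\label{wedge}
 \xi\wedge\xi'=F\,R\,\Omega,\qquad \deg R=k+k'-d-3 .
\end{equation}
Here $\Omega$ generates $\Omega^2_{\bfP^2}(3)$ and $R$ is a homogeneous
polynomial.

\subsection{Forms coming from a pencil}
The next lemma is a standard consequence of irreducibility; compare
\cite[\S2]{CL}.

\begin{Lemma}\label{pencil}
Assume that $0\ne\om\in V_\al$ has a first integral, that is,
$\om\wedge dz_0=0$ for a non-constant rational function $z_0$ on $X$.
Then $e^{2\pi i\al}$ has order $rr'$ with coprime $r,r'\ge2$, and there is
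a dominant rational map from $X$ to the curve $\Gamma:u^r+v^{r'}=1$ with the
following properties. It is equivariant for a surjection
$\bfZ_d\to\bfZ_r\times\bfZ_{r'}$, the function $u^r\in\bfC(\bfP^2)$ has a
pole along $C$, and every $\om'\in V_\al\cup V_{1-\al}$ with
$\om\wedge\om'=0$ is pulled back from $\Gamma$.
\end{Lemma}

{\em Proof.} Some symmetric function of the conjugates of $z_0$ is a
non-constant first integral on $\bfP^2$. By L\"uroth's theorem the first
integrals on $\bfP^2$ form a field $\bfC(z)$. This field is algebraically
closed in $\bfC(\bfP^2)$, so the general member of the pencil $z$ is
irreducible.

Write $\al=j/N$ in lowest terms and $\om=\psi\,dz$. As $d\om=0$, we have
$\psi^N\in\bfC(z)$. If $\sum b_i(c_i)$ is its divisor on $\bfP^1$, then
$\sum b_i\,z^*(c_i)\equiv-jC$ modulo $N$. Thus $C$ lies in one member, say
$z=\infty$, and the curve $\Gamma$ with function field $\bfC(z,\psi)$ is a
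cyclic covering of $\bfP^1$ of degree $N$, totally ramified at $\infty$.
At any other branch point the ramification index divides all multiplicities
of the corresponding member.

A pencil with irreducible general member has at most two multiple members
(\cite[\S2.2]{CL}), and their multiplicities are coprime. Since $\Gamma$
carries the holomorphic form $\psi\,dz$, it has exactly two more branch
points, say $0$ and $1$, with coprime indices $r,r'$. Hence $N=rr'$ and
$\Gamma$ is given by $u^r=z$, $v^{r'}=1-z$. Finally $\om'=\psi'dz$, where
$\psi'/\psi$ or $\psi'\psi$ is an invariant first integral and so lies in
$\bfC(z)$. \qed

\section{Alexander polynomials of curves with simple singularities}
\subsection{Normal forms}
At a simple singular point $P$ we choose coordinates $(x,y)$ in which the
local equation $f$ is as in the table. It has weight $1$ for suitable
weights $w_x,w_y$, and $w_x+w_y>\frac12$. We denote the Milnor number by
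$\mu(P)$ and put $a(P)=1/(2w_xw_y)$.
\[
\begin{array}{c|c|c|c|l}
 & f&\mu&a&\text{monodromy eigenvalues }\ze\\ \hline
A_{n-1}&y^2+x^n&n-1&n&(-\ze)^n=1,\ \ze\ne-1\\
D_{n+1}&xy^2+x^n&n+1&n^2/(n-1)&(-\ze)^n=-1,\ \text{and }\ze=1\\
E_6&y^3+x^4&6&6&\text{orders }6,\,12\\
E_7&y^3+x^3y&7&27/4&\text{orders }1,\,9\\
E_8&y^3+x^5&8&15/2&\text{order }15
\end{array}
\]

\begin{Definition}
A root of $\De(t)$ is {\em admissible} if it is not a monodromy eigenvalue
at any non-simple singular point of $C$. Let $\cR$ be the set of admissible
roots, and put $\De^s(t)=\prod_{\ze\in\cR}(t-\ze)^{q(\ze)}$. For
$\ze\in\cR$, let $\Si(\ze)$ be the set of singular points having $\ze$ as
an eigenvalue.
\end{Definition}

The set $\cR$ is stable under Galois conjugation. If all singularities are
simple, then $\De^s=\De$.

\subsection{Local data of a holomorphic form}
Let $\iota$ be the contraction with $w_xx\partial_x+w_yy\partial_y$, and
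put $\eta=\iota(dx\wedge dy)$.

\begin{Lemma}\label{local}
Let $\ze=e^{2\pi i\al}\in\cR$ and $\om\in V_\al$. Near any $P\in C$,
\begin{equation}\label{localform}
 \om=v_P(\om)\,f^{-\al}g\,\eta+d(f^{1-\al}\chi),\qquad
 v_P(\om)\in\bfC,\quad \chi\in\cO_P .
\end{equation}
The first term occurs only if $P$ is a simple singular point and there is a
monomial $g$ of weight $\al-w_x-w_y$. In that case $g$ is unique,
$\al>\frac12$ and $P\in\Si(\ze)$. Otherwise we put $v_P=0$.
\end{Lemma}

{\em Proof.} If $P$ is smooth or non-simple, then $\ze^{\pm1}$ is not a
local eigenvalue. By the Wang sequence, the twisted first cohomology of the
local complement vanishes. So $\om=d(f^{1-\al}\chi)$ with $\chi$
holomorphic outside $C$. The primitive is bounded near smooth points of
$C$, hence $\chi$ extends over them, and then over $P$.

If $P$ is simple, decompose $\om=\sum\om_t$ into closed forms of weight
$t$. Then $t\,\om_t=d(\iota\om_t)$. Since $f$ divides $\xi\wedge df$, it
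divides $\iota\xi$. So $\iota\om_t=f^{1-\al}\chi_t$ for a polynomial
$\chi_t$ of weight $t-1+\al$. In particular $\iota\om_0=0$, which means
that $\om_0$ is $f^{-\al}\eta$ times a polynomial of weight $\al-w_x-w_y$.
Take $\chi=\sum_{t>0}\chi_t/t$.

The monomials of weight less than $1-w_x-w_y$ are powers of $x$ for the
types $A,D$, they are $1,x,y$ for $E_6,E_7$, and $1,x,y,x^2$ for $E_8$.
Their weights are distinct, and the corresponding $\ze$ appear in the
table. \qed

\begin{Proposition}\label{moment}
Let $\ze=e^{2\pi i\al}\in\cR$ and $q=q(\ze)$.

{\rm(a)} If $0\ne\om\in V_\al$, then $v_P(\om)\ne0$ for some $P$. Hence
$V_\al=0$ for $\al<\frac12$ and $\dim V_\al=q$ for $\al>\frac12$.

{\rm(b)} Linearly independent forms $\om_1,\om_2\in V_\al$ satisfy
$\om_1\wedge\om_2\ne0$. Hence $q=1$ if $\al=\frac12+\frac1d$.

{\rm(c)} We have
\[
 \sum_{P\in\Si(\ze)}a(P)\ge\frac q{q+1}\,d^2,\qquad |\Si(\ze)|\ge q^2 .
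\]
\end{Proposition}

The proof starts from the relation $(\om\wedge\bar\om)^2=0$. Xie, Yu and
Zheng \cite{XYZ} use this relation to prove, for line arrangements, the
counterpart of the first inequality in (c) with $q=1$. Our derivation of
(c) from (\ref{tensor}) below follows the classical bounds for systems of
lines in a Hermitian space \cite{Welch,DGS}.

{\em Proof.} Let $Y\to\bfP^2$ be the weighted blowing-up of the points of
$\Si(\ze)$. Write the total transform of $C$ as $\tilde C+\sum E_P$, so
that $E_P^2=-2a(P)$, and let $H$ be the class of a line. We may assume that
$X$ maps to $Y$.

A form $\om\in V_\al$ restricts to zero on every curve of $X$ contracted in
$Y$. Over points outside $\Si(\ze)$ this follows from (\ref{localform}),
because $f^{1-\al}\chi$ vanishes on the preimage of $C$. Over $E_P$ these
curves are rational, because the normalized cyclic covering of $Y$ has only
quotient singularities there. The invariant part of $H^2(X,\bfC)$ is
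$H^2(X/\bfZ_d,\bfC)$, which is spanned by $H$ and the exceptional curves.
So the class of $i\om\wedge\bar\om$ is the pull-back of a class
\[
 T(\om)=h(\om)H-\sum_{P\in\Si(\ze)}b_P(\om)E_P .
\]
Here $h$ is a Hermitian form, positive definite since $H$ is nef and big.
Each $b_P$ is a positive semi-definite Hermitian form which vanishes on
$\operatorname{Ker}v_P$ by (\ref{localform}). Thus $b_P=|l_P|^2$, where the
linear form $l_P$ is a multiple of $v_P$.

As $\om$ restricts to zero on the curve over $\tilde C$, we have
$T(\om)\cdot\tilde C=0$. Also $T(\om)^2=0$. These relations read
\[
 d\cdot h(\om)=2\sum a(P)|l_P(\om)|^2,\qquad
 h(\om)^2=2\sum a(P)|l_P(\om)|^4 .
\]
The first one proves (a). For the rest we may assume $\al>\frac12$. Take an
$h$-orthonormal basis $\om_1,\dots,\om_q$ and put $l_{P,i}=l_P(\om_i)$.
Polarizing the second relation gives
\begin{equation}\label{tensor}
 \de_{ij}\de_{km}+\de_{im}\de_{kj}
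 =4\sum a(P)\,l_{P,i}\,\bar l_{P,j}\,l_{P,k}\,\bar l_{P,m}.
\end{equation}
In particular $T(\om_1)\cdot T(\om_2)=\frac12$, so $\om_1\wedge\om_2\ne0$.
Together with (\ref{wedge}) this proves (b).

Put $t_P=\sum_i|l_{P,i}|^2$. Then $2\sum a(P)t_P=dq$ and
$4\sum a(P)t_P^2=q(q+1)$. The Cauchy--Schwarz inequality gives the first
part of (c). Finally regard (\ref{tensor}) as an equality of matrices with
rows $(i,j)$ and columns $(m,k)$. The left side is the identity plus a
positive semi-definite matrix, so it has rank $q^2$. The right side has
rank at most $|\Si(\ze)|$. \qed

\subsection{A parity obstruction}
We will use the rank two bundle
$\cT=\operatorname{Ker}(\cO^3\to\cO(d-1))$ of syzygies among the partial
derivatives of $F$. If $\tau$ is the total Tjurina number of $C$, then
\begin{equation}\label{chern}
 c_1(\cT)=1-d,\qquad c_2(\cT(j))=(d-1)^2-j(d-1-j)-\tau .
\end{equation}
Identify $2$-forms on $\bfC^3$ with vector fields. A form $\xi$ of degree
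$k$ as in (\ref{wedge}) then gives a section $\xi\wedge dF/F$ of
$\cT(k-2)$. Two forms with $\xi\wedge\xi'\neq0$ give generically
independent sections.

\begin{Lemma}\label{parity}
Let $d$ be even, and let $e$ be an odd divisor of $d$ with $d\ge18e^2$ and
$d>30e$. Then $\ze=-\exp(2\pi ie/d)$ does not belong to $\cR$.
\end{Lemma}

The idea is to construct, by Reider's method \cite{Rei}, a curve whose
degree differs from $3e/2$ by less than $1/2$.

{\em Proof.} Put $\la=e/d$, $\al=\frac12+\la$ and $k=\al d=\frac d2+e$.
Assume that $\ze\in\cR$. Take $0\ne\om=F^{-\al}\xi\in V_\al$, and let
$\Si_\om$ be the non-empty set of points with $v_P(\om)\ne0$. The order of
$-\ze$ exceeds $30$, so each $P\in\Si_\om$ has type $A_{n-1}$ or $D_{n+1}$.
In (\ref{localform}) we have $g=x^{m-1}$, with $m=\la n$ or
$m=\la n+\frac12$ respectively. Let $Z$ be the scheme supported on
$\Si_\om$ with local ideals $I_P=(x^m,y)$. Let $\ell$ be its length, $s$
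the number of its points of type $D$, and $W$ the sum of the integers $n$.
Since $m\le2\la\mu(P)$, (F3) gives
\begin{equation}\label{length}
 2\ell=2\la W+s,\qquad \ell\le2\la B<\tfrac32ed .
\end{equation}

\noindent{\bf Step 1: residues.}
Consider $\si=F^{-\al}\bar\om=|F|^{-2\al}\bar\xi$, a $(0,1)$-form with
values in $\cO(-k)$. Near a point outside $\Si_\om$ we have $\om=du$, where
we take $u=f^{1-\al}\chi$ if the point lies on $C$. Then
$\si=\bar\partial(f^{-\al}\bar u)$. As $\al<1$, this holds in the sense of
currents outside $\Si(C)$. So $\si$ defines a class in
$H^1(\bfP^2-\Si(C),\cO(-k))$. Its restriction to a punctured ball around
$P\in\Si(C)$ is determined by the residue
\[
 \res_P(\Phi)=\int_{S}\Phi\,dx\wedge dy\wedge\si,\qquad \Phi\in\cO_P,
\]
where $S$ is a small sphere. Clearly $\res_P=0$ for $P\notin\Si_\om$.

For $P\in\Si_\om$, shrink $S$ by the weighted dilations. If $\Phi\in I_P$,
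all terms of $\Phi\,dx\wedge dy$ have weight greater than $\al$, and in the
limit we get $\res_P(\Phi)=0$. In the same way,
\[
 \res_P(x^{m-1})=\overline{v_P(\om)}\int_S|x|^{2m-2}|f|^{-2\al}\,
 dx\wedge dy\wedge\bar\eta\ \ne\ 0,
\]
because $dx\wedge dy\wedge\bar\eta$ is a constant multiple of a volume form
on the round sphere $S$.

\noindent{\bf Step 2: a curve through $Z$.}
By Stokes' theorem, $\sum_P\res_P(\Phi)=0$ for every homogeneous polynomial
$\Phi$ of degree $k-3$. By Step 1, if such a $\Phi$ vanishes on a subscheme
of $Z$ of length $\ell-1$, it vanishes on $Z$. This Cayley--Bacharach
property yields a vector bundle $\cF$ with an exact sequence
\[
 0\to\cO\to\cF\to I_Z(k)\to0
\]
(\cite[Theorem 5.1.1]{HL}). We have $4c_2=4\ell<6ed<k^2=c_1^2$, so $\cF$ is
unstable by Bogomolov's inequality (\cite[Theorem 3.4.1]{HL}). Thus it has
a saturated subsheaf $\cO(k-\de)$ with $\de<k/2$, and
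$\de(k-\de)\le c_2=\ell$. The map $\cO(k-\de)\to I_Z(k)$ is non-zero, so it
is a polynomial $G$ of degree $\de$ vanishing on $Z$. From (\ref{length})
and $k-\de>d/4$ we get $\de<6e$.

The local intersection number of an element of $I_P$ with $f$ is at least
$2m$ for type $A$ and at least $2m+1$ for type $D$. As $C$ is irreducible
and $\de<d$, Bezout's theorem gives
\begin{equation}\label{bezout}
 \de d\ge2\ell+s=2\la W+2s .
\end{equation}
Hence $4\de(k-\de)\le4\la W+2s\le2\la W+\de d$. A point of type $A$ in
$\Si_\om$ has $n\ge d/e$, so $W\le dB/(d-e)$. Therefore
\[
 \de(d+4e-4\de)\le2\la W<\tfrac32ed+2e^2 .
\]
The left side is concave in $\de$. At $\de=6e$ it equals $6e(d-20e)>2ed$.
At $\de=(3e+1)/2$ it equals $\frac32ed+\frac d2-(3e+1)(e+1)$. Our
assumptions imply $d\ge10e^2+8e+2$, so the inequality fails at both values
and between them. As $e$ is odd, we conclude that
\begin{equation}\label{upper}
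 2\de\le3e-1 .
\end{equation}

\noindent{\bf Step 3: a second closed form.}
All residues of $G\si$ vanish, and $H^1(\bfP^2,\cO(\de-k))=0$. By the
Mayer--Vietoris sequence, $G\si=\bar\partial\psi$ on $\bfP^2-\Si(C)$ for a
distribution $\psi$ with values in $\cO(\de-k)$. On the part of $X$ where
$FG\ne0$, put
\[
 \om'=d(F^\al\psi/G)-\bar\om .
\]
This form is closed. It is non-zero, since $H^1(X,\bfC)$ injects into the
cohomology of any non-empty Zariski open subset.

Near a point outside $\Si_\om$, the function $\chi'=\psi-Gf^{-\al}\bar u$
is holomorphic (by Hartogs' theorem at singular points), and
$\om'=d(f^\al\chi'/G)$. So $\om'=F^{\al-1}G^{-2}\xi'$, where locally
\[
 \xi'=\al\chi'G\,df+f\,(G\,d\chi'-\chi'dG).
\]
By Hartogs' theorem again, $\xi'$ is a global section of
$\Omega^1_{\bfP^2}(d-k+2\de)$. By (\ref{wedge}) and (\ref{upper}),
\[
 \xi\wedge\xi'=FR\,\Omega,\qquad c:=\deg R=2\de-3\le3e-4 .
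\]
At a singular point outside $\Si_\om$ we have
$\xi=(1-\al)\chi\,df+f\,d\chi$. Hence $R$ lies in the Tjurina ideal
$(f,f_x,f_y)$ at each such point.

\noindent{\bf Step 4: the case $R\ne0$.}
Intersecting $R=0$ with a general polar curve of $C$, we see that the
points outside $\Si_\om$ contribute at most $cd$ to $\tau$.

Next we bound $\tau$ from below, in the manner of \cite{dPW}. Divide the
syzygy given by $\xi$ by the greatest common divisor of its components. We
get a section $\theta$ of $\cT(j)$, $j\le k-2$, with finite zero scheme.
The ideal of this scheme contains the three components of $\theta$. It also
contains the determinant of $\theta$ and the syzygy given by $\xi'$, which
is a non-zero polynomial of degree $j-k+2\de-1\le c$. So
$c_2(\cT(j))\le ck$, and (\ref{chern}) gives
$\tau\ge\frac34(d-1)^2-ck$. Consequently
\[
 W+s\ge\sum_{P\in\Si_\om}\mu(P)\ge\tfrac34(d-1)^2-c\,(\tfrac32d+e).
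\]
By (\ref{bezout}), $\de d\ge2\la(W+s)$. Using $c\le3e-4$ and $d\ge18e^2$,
we obtain
\[
 \de>\frac{3e}2-\frac{3e(1+c)}d-\frac{2e^2c}{d^2}
 \ge\frac{3e}2-\frac{9e^2}d\ge\frac{3e-1}2 .
\]
This contradicts (\ref{upper}).

\noindent{\bf Step 5: the case $R=0$.}
Now $\om'/\om$ is a rational function on $X$. It is not constant, since
$2\al\notin\bfZ$, and it is a first integral, since both forms are closed.
Apply Lemma \ref{pencil}. The holomorphic form $du/v^{r'-1}$ on $\Gamma$
has a faithful character, and it vanishes to order $rr'-r-r'-1$ at
infinity. So its pull-back lies in some $V_\beta$ with
$e^{2\pi i\beta}\in\cR$. At a general point of $C$, its primitive
$f^{1-\beta}\chi$ is $O(|f|^{1-1/r-1/r'})$.

By Proposition \ref{moment}(a) we have $\beta>\frac12$. Moreover $\chi$
does not vanish identically on $C$, for otherwise $F$ would divide the
numerator of the form and all $v_P$ would vanish on it. Hence
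$1/r+1/r'\ge\beta>\frac12$. So $2\in\{r,r'\}$ or $rr'\in\{12,15\}$, and the
order of $-\ze$ is odd, $12$ or $30$. But this order is $d/e$, which is
even and greater than $30$. \qed

\subsection{The main theorem}
\begin{Theorem}\label{main}
Let $C$ be an irreducible plane curve of degree $d\ge3$.

\noindent{\rm(A)} We have $\deg\De^s(t)\le\frac32(d-2)$. In particular
$\deg\De(t)\le\frac32(d-2)$ if $C$ has only simple singularities.

\noindent{\rm(B)} If equality holds, then $d=2n$ with $n$ odd, the
singularities of $C$ are exactly $3n$ points of type $A_{n-1}$, and
$\De(t)=((t^n+1)/(t+1))^3$.

\noindent{\rm(C)} For every odd $n\ge3$, equality holds for the curve
\[
 C_n:\quad(x_0^n+x_1^n+x_2^n)^2-4(x_0^nx_1^n+x_1^nx_2^n+x_2^nx_0^n)=0 .
\]
\end{Theorem}

The main case is that of even $d\ge12$. {\em In the next three claims we
assume that $d\ge12$ is even and that $\deg\De^s\ge\frac32(d-2)$}, that is,
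\begin{equation}\label{assume}
 \frac d2\sum_{\ze\in\cR}q(\ze)\ge B-1 .
\end{equation}
Let $\cR_2$ be the set of $\ze\in\cR$ with $q(\ze)=2$.

\begin{Claim}\label{few}
We have $|\cR|+\frac12|\cR_2|\le d-3$.
\end{Claim}

{\em Proof.} The claim holds whenever at least $\frac d3+2$ of the $d$-th
roots of unity lie outside $\cR$. Write these roots as $-\exp(2\pi ij/d)$.
For $d\ge162$, Lemma \ref{parity} and the Appendix below exclude at least
$0.34\,d$ odd residues $j$, and (F2) excludes $j=0$. This is enough.

Let $30<d<162$, and let $\varphi$ be Euler's function. Lemma \ref{parity}
with $e=1$ excludes $\varphi(d)$ roots, and $\pm1$ are excluded too. So we
may assume $\varphi(d)<d/3$. Then the odd prime factors of $d$ are $3$ and
one prime $p\ge5$. We have $d=6pm$ with $m\le5$, and
$\varphi(d)=\frac d3-2m$. The roots excluded by (F2) are different from the
former $\varphi(d)$ roots. There are at least $8$ of them. There are $14$
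if $m=4$ (so $d=120$) and $28$ if $m=5$ (so $d=150$). In all cases there
are at least $2m+2$.

For $d=12,14,\dots,30$, (F2) gives
$|\cR|\le6,6,0,8,12,10,14,12,18,22$ respectively. This leaves
$d=20,28,30$. By Proposition \ref{moment}(b), the conjugates of
$-\exp(2\pi i/d)$ are not in $\cR_2$. Hence $|\cR_2|\le4$ for $d=20$ and
$|\cR_2|\le6$ for $d=28$, which suffices.

For $d=30$ these conjugates have order $15$. So the claim can fail only if
the roots of orders $10$ and $30$ all lie in $\cR_2$. Then (\ref{assume})
forces the roots of order $6$ to have multiplicity at least $5$. Let
$\ze_N$ denote a root of order $N$. The set $\Si(\ze_{30})$ consists of
points $A_{15j-1}$ and is contained in $\Si(\ze_6)$. We have
$\mu\ge\frac23a$ on $\Si(\ze_6)$ and $\mu\ge\frac{14}{15}a$ on
$\Si(\ze_{30})$. By Proposition \ref{moment}(c),
$\sum\mu\ge\frac23\cdot750+\frac4{15}\cdot600=660>631=B$, a
contradiction. \qed

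\begin{Claim}\label{nothuge}
Every $\ze\in\cR$ has $q(\ze)\le\frac d2-2$.
\end{Claim}

{\em Proof.} Suppose $q=q(\ze)\ge\frac d2-1$. Then
$4|\Si(\ze)|\ge4q^2\ge(d-2)^2>B$, so some point of $\Si(\ze)$ has
$\mu\le3$. By (F2) it is a cusp $A_2$, and $\ze$ has order $6$.

Suppose that $\ze'\in\cR$ has a different order. A point of
$\Si(\ze)\cap\Si(\ze')$ is $E_6$ or $A_{3j-1}$ with $j\ge3$, so it has
$\mu-2\ge\frac23a$. The other points of $\Si(\ze')$ have $\mu\ge\frac23a$.
This gives the contradiction
\[
 B\ge2|\Si(\ze)|+\frac23\sum_{P\in\Si(\ze')}a(P)
 \ge\frac{(d-2)^2}2+\frac{d^2}3>B .
\]
Hence $\deg\De^s=2q$. But $4q^2\le4|\Si(\ze)|\le2B<\frac94(d-2)^2$, which
contradicts (\ref{assume}). \qed

\medskip
For $\ze\in\cR$ and $P\in\Si(\ze)$ we define
\[
 c(\ze,P)=\begin{cases}(q(\ze)+1)\,a(P)/(2d)&\text{if }q(\ze)\le2,\\
 a(P)-\mu(P)&\text{if }q(\ze)\ge3,\end{cases}
\]
and we put $S(\ze)=\sum_Pc(\ze,P)$ and $S(P)=\sum_\ze c(\ze,P)$. With
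$q=q(\ze)$, Proposition \ref{moment}(c) and (F3) give
\begin{equation}\label{rows}
 S(\ze)-\frac{qd}2\ge\begin{cases}0&\text{if }q\le2,\\[2pt]
 \dfrac{(q-3)\,d\,(d-2q-2)}{4(q+1)}-1&\text{if }q\ge3.\end{cases}
\end{equation}
We call $\ze\in\cR$ {\em odd} if $(-\ze)^{d/2}=-1$.

\begin{Claim}\label{columns}
Every simple singular point has $S(P)\le\mu(P)$. If $P\in\Si(\ze)$ for an
odd root $\ze$, then $S(P)\le\mu(P)-2a(P)/d$.
\end{Claim}

{\em Proof.} Let $\nu$ be the number of $\ze\in\cR$ with $P\in\Si(\ze)$. We
may assume $\nu>0$. First let $P$ be of type $A_{n-1}$, so that
$\nu\le\gcd(n,d)-1$.

(1) If $d\mid n$, then Claim \ref{few} gives
$S(P)\le\frac nd(d-3)\le n-1-\frac{2n}d$.

(2) If $d\nmid n$ and $n>\frac23d$, then $\nu\le\frac d2-1$ and
$c(\ze,P)\le\frac{3n}{2d}$. As $n>8$ and $d\ge12$, we get
$S(P)\le\frac34n-\frac{3n}{2d}\le n-1-\frac{2n}d$.

(3) If $n\le\frac23d$, then $c(\ze,P)\le1$ and $S(P)\le\nu\le n-1$. Suppose
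that an odd root is an eigenvalue at $P$. Then $n$ is even, so $1$ is an
eigenvalue, and (F2) gives $\nu\le\gcd(n,d)-2$. If $n\mid d$, then
$\frac{2n}d\le1$ and $\nu\le n-2$. Otherwise $\frac{2n}d<2$ and
$\nu\le n-3$. In both cases $\nu\le n-1-\frac{2n}d$.

By (F2), the remaining types are $D_{n+1}$ with $n\ge4$, $E_6$ and $E_8$.
For all of them $\nu\le d/2$; for $D_{n+1}$ this holds because the
solutions of $(-\ze)^n=-1$ lie in a coset of a proper subgroup of the
$d$-th roots of unity. Also $\nu(a-\mu)\le\frac43$. Hence
$S(P)\le\nu\max(\frac{3a}{2d},a-\mu)\le\frac34a$. This is at most
$\mu-2a/d$, because $\frac{11}{12}a\le\mu$ and $d\ge12$. \qed

\medskip
{\em Proof of the assertions {\rm(A)} and {\rm(B)}.}
We first show that $\deg\De^s\ge\frac32(d-2)$ implies
\begin{equation}\label{extremal}
 d=2n\ \text{ with $n$ odd},\qquad \De^s(t)=((t^n+1)/(t+1))^3 .
\end{equation}
This will prove (A). For $d<12$ and for $d=15$, it follows from (F2) and
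Theorem \ref{twoprimes}, whose proof uses only \S2.

\noindent{\bf Even degree $d\ge12$.} Suppose that there is an odd root
$\ze_0$. Since $\sum_{\Si(\ze_0)}a(P)\ge d^2/2$, Claim \ref{columns} gives
$\sum_PS(P)\le B-d$. By (\ref{rows}) and Claim \ref{nothuge},
$S(\ze)\ge q(\ze)\frac d2-1$ for all $\ze\in\cR$. So (\ref{assume}) and
Claim \ref{few} give $\sum_\ze S(\ze)\ge B-1-(d-3)$. The two sums are
equal, so this is impossible. Thus no root is odd.

Suppose next that some $\ze_0\in\cR$ has $q(\ze_0)\ge4$. If $d=12$, all
roots in $\cR$ have order $6$, and Claim \ref{nothuge} gives
$\deg\De^s=8$, contrary to (\ref{assume}). So $d\ge14$. By Claim
\ref{nothuge}, the right side of (\ref{rows}) then exceeds $1$ for $\ze_0$
and for any other root with $q\ge4$.

A root $\ze$ with $q(\ze)=3$ now satisfies $S(\ze)\ge\frac32d$. Indeed, if
$\Si(\ze)$ omits a simple singular point, then
$\sum_{\Si(\ze)}\mu\le B-1$. If not, it contains $\Si(\ze_0)$, and
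$\sum_{\Si(\ze)}a\ge\frac45d^2>\frac34d^2+1$. Adding over $\cR$ and using
(\ref{assume}), we get $\sum_\ze S(\ze)>B$. This contradicts Claim
\ref{columns}.

So all multiplicities are at most $3$, and $\cR$ is contained in the set of
the $\frac d2-1$ numbers $\ze\ne-1$ with $(-\ze)^{d/2}=1$. By
(\ref{assume}), each of them occurs with multiplicity $3$. As
$1\notin\cR$, the integer $d/2$ is odd. This is (\ref{extremal}).

\noindent{\bf Odd degree $d>15$.} We show that $\deg\De^s<d$. In general
coordinates, the curve $C':F(x_0^2,x_1^2,x_2^2)=0$ is irreducible of degree
$2d$ and has the same types of singularities as $C$. Pulling back forms, we
see that each $\ze\in\cR$ is an admissible root for $C'$, with at least the
same multiplicity. We have $-\ze=\exp(2\pi ij/2d)$ with $j$ odd, and the
order of $-\ze$ is at least $30$ by (F2). So $a\le\frac{30}{29}\mu$ on
$\Si(\ze)$. Proposition \ref{moment}(c) and (F3) for $C'$ give
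$\frac q{q+1}\le\frac{30}{29}\cdot\frac34<\frac45$, that is, $q(\ze)\le3$.

If $d\ge81$, Lemma \ref{parity} and the Appendix, applied to $C'$, give
$|\cR|\le0.32\,d$. If $d<81$, Lemma \ref{parity} with $e=1$ excludes the
roots of order $d$. By (F2) there remain only the order $15$ for $d=45,75$
and the order $21$ for $d=63$. In all cases $3|\cR|<d$.

\noindent{\bf The singularities in the extremal case.} Assume
(\ref{extremal}), and take $\al=\frac12+\frac1n$ and $\ze=e^{2\pi i\al}$.
The three-dimensional space $V_\al$ gives sections of $\cT(n)$, and
$\det\cT(n)=\cO(1)$. Every element of $\bigwedge^2V_\al$ is decomposable.
So by Proposition \ref{moment}(b) the determinant map
$\bigwedge^2V_\al\to H^0(\cO(1))$ is bijective. Hence $V_\al$ generates
$\cT(n)$, with kernel $\cO(-1)$. Thus $c_2(\cT(n))=1$, and
$\tau=3n(n-1)$ by (\ref{chern}).

On the other hand $\sum_{\Si(\ze)}a\ge3n^2$. Each point of $\Si(\ze)$ has
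$\mu\ge\frac{n-1}na$, with equality only for $A_{n-1}$. Therefore
$\Si(\ze)$ consists of $3n$ points $A_{n-1}$, and there is no other
singular point. In particular $\De=\De^s$. \qed

\medskip
{\em Proof of the assertion {\rm(C)}.} The curves $C_n$ appear in
\cite{Hir}, and their fundamental groups are computed in \cite{Cog}. We
include a direct verification. The curve $C_n$ is the preimage, under
$(x_i)\mapsto(x_i^n)$, of a smooth conic tangent to the three coordinate
lines. So its singularities are $3n$ points $A_{n-1}$. They are unibranch,
hence $C_n$ is irreducible.

Its equation can be written as $F=(x_0^n-x_1^n-x_2^n)^2-4(x_1x_2)^n$. So
$U=x_1x_2/w^2$ and $V=(x_0^n-x_1^n-x_2^n)/w^n$ map $X$ to the curve
$V^2=1+4U^n$. We obtain holomorphic forms $U^{m-1}dU/V$ for
$1\le m\le\frac{n-1}2$, and two more such families by permuting the
coordinates. They belong to distinct characters of the group $\bfZ_n^3$
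acting on $x_0,x_1,x_2$, so they are linearly independent. Hence
$\deg\De\ge3(n-1)=\frac32(d-2)$. \qed

\subsection{Appendix}
We show that {\em for even $d\ge162$, the proportion $\pi$ of the odd
residues $j$ modulo $d$ which satisfy
$\gcd(j,d)\le\gamma:=\sqrt{d/18}$ is at least $0.68$.} For these residues,
$e=\gcd(j,d)$ satisfies both conditions of Lemma \ref{parity}, since
$d/e\ge\sqrt{18d}\ge54$.

Let $\kappa$ be the number of odd primes dividing $d$. Call such a prime
{\em small} if it is at most $\gamma$, and {\em large} otherwise. There are
$\varphi(d/e)\ge\varphi(d)/e$ residues with $\gcd(j,d)=e$. Hence
\[
 \pi\ge\prod_{p\ \mathrm{large}}\Bigl(1-\frac1p\Bigr)\cdot
 \prod_{p\ \mathrm{small}}\Bigl(1-\frac1p\Bigr)\cdot
 \Bigl(1+\sum_{p\ \mathrm{small}}\frac1p\Bigr).
\]
The product of the last two factors increases with each $p$. So for $i$
small primes it is at least its value $\pi_i$ at the first $i$ odd primes.
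The numbers $\pi_1,\dots,\pi_6$ exceed
$0.888$, $0.817$, $0.766$, $0.734$, $0.707$, $0.687$ respectively. This
settles the case in which $\kappa\le6$ and no prime is large. The other
cases are as follows.

(1) $\kappa\le2$. Large primes are at least $5$, and both $\frac45\pi_1$
and $\frac45\cdot\frac67$ exceed $0.68$.

(2) $\kappa=3$. If $d\ge450$, large primes are at least $7$. The numbers
$\frac67\pi_2$, $\frac67\cdot\frac{10}{11}\pi_1$ and
$\frac67\cdot\frac{10}{11}\cdot\frac{12}{13}$ exceed $0.68$. If $d<450$,
then $d=210,330,390$ or $420$, and $e=1,3$ already give
$\pi\ge\frac45\cdot\frac67$.

(3) $4\le\kappa\le6$. Two large primes $p,p'$ would give
$18pp'>d\ge30pp'$, so there is only one, say $p$. It satisfies $18p>d/p$.
If $\kappa=4$, then $p\ge13$ and $\pi\ge\frac{12}{13}\pi_3>0.68$. If
$\kappa\ge5$, then $p>128$ and $\pi\ge0.99\,\pi_5>0.68$.

(4) $\kappa\ge7$. Let $d'$ be the odd part of $d$, and let $t$ be its
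number of divisors. Each divisor $e$ of $d'$ accounts for a proportion at
most $1/e$, so $1-\pi\le t/\gamma\le3t/\sqrt{d'}$. Since
$(b+1)p^{-b/2}\le2p^{-1/2}$ for $p\ge3$ and $b\ge1$, we get
\[
 1-\pi\le\frac{3\cdot2^7}
 {\sqrt{3\cdot5\cdot7\cdot11\cdot13\cdot17\cdot19}}<0.18 .
\]

\section{Non-simple singularities}
At a non-simple point the Hermitian forms attached to the exceptional
curves can have higher rank, and the proof of Proposition \ref{moment} does
not apply. When $d$ is a product of two primes, no local information is
needed. Let $\Phi_d$ be the $d$-th cyclotomic polynomial. The case $d=6$ of
the next theorem is due to Degtyarev \cite{Deg1}.

\begin{Theorem}\label{twoprimes}
Let $C$ be an irreducible curve with arbitrary singularities, whose degree
$d$ is a product of two distinct primes. Then $\De(t)=\Phi_d(t)^q$, where
$q\le3$ if $d$ is even and $q\le1$ if $d$ is odd. In particular
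$\deg\De(t)\le\frac32(d-2)$.
\end{Theorem}

{\em Proof.} By (F1) and (F2), $\De=\Phi_d^q$ for some $q$. Assume
$q\ge2$. Put $k=\frac d2+2$ for even $d$ and $k=\frac{d+1}2$ for odd $d$,
and let $\al=k/d$. As $k$ is prime to $d$, we have
$q=\dim V_\al+\dim V_{1-\al}$.

Two linearly independent forms in $V_\al\cup V_{1-\al}$ have non-zero wedge
product. Otherwise their ratio is a first integral, and both come from the
curve $\Gamma$ of Lemma \ref{pencil}. This is impossible, because each
faithful character occurs only once in $H^1(\Gamma,\bfC)$.

By (\ref{wedge}), the wedge product of $V_{1-\al}$ with
$V_\al+V_{1-\al}$ is zero. Hence $V_{1-\al}=0$. The linear map
$\bigwedge^2V_\al\to H^0(\cO(2k-d-3))$ kills no non-zero decomposable
element, and these form a cone of dimension $2q-3$. The target has
dimension $3$ for even $d$ and is zero for odd $d$. So $d$ is even and
$q\le3$. \qed

\medskip
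Theorems \ref{main} and \ref{twoprimes} support the following statement,
which we have not been able to prove.

\begin{Conjecture}
The inequality $\deg\De(t)\le\frac32(d-2)$ holds for every irreducible
plane curve of degree $d\ge3$.
\end{Conjecture}

\end{document}
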